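\documentclass[prl,onecolumn,amsmath,amssymb,notitlepage]{revtex4-1}

\begin{document}

\title{Statistical mechanics of a moving system: the steady ensemble and the fate of a critical point}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A sample moving relative to its reservoir has been predicted to be hotter by the Lorentz factor $\gamma$, and to show its usual phase transition at the reservoir temperature $T_c/\gamma$. We derive the steady state of such a sample in the limit of weak contact, at any velocity $v$. From the eigenstate thermalization hypothesis (ETH) we obtain the ensemble that replaces the canonical one, the law that fixes the sample temperature, and the sharp range of this temperature in black-body radiation. We then show that motion changes the nature of a critical point. For Ising ferromagnets on the square and diamond lattices, where the required form of ETH is proved after an arbitrarily small random perturbation, radiation makes the specific heat bounded at every $v\neq0$ and Fisher-renormalizes the critical singularities. On the square lattice the critical line is found exactly, and arbitrarily slow motion through a gas makes the Onsager transition first order.
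\end{abstract}

\maketitle

{\sl 1. Introduction. }
The temperature $T'$ of a moving body has been given as $T/\gamma$, $\gamma T$ and $T$ \cite{old}. Ye \cite{Ye} posed the question for a sample that moves relative to its own reservoir. From a boost of the imaginary time he obtained
\begin{equation}
T'=\gamma T,\qquad T_c(v)=T_c/\gamma
\label{Ye}
\end{equation}
for every sample, with the critical behavior unchanged. How to apply ETH to this situation was left open there.

A reservoir is known not to be thermal in a moving frame \cite{Matsas,Sewell}, so the reading of a small probe depends on its gap and its coupling \cite{Matsas,probes}. For a linear absorber in radiation, $T'$ has been computed by assuming internal equilibrium and balancing the heat flow \cite{Guo,CG}, which gives $T'>T/\gamma$ \cite{Guo}. Shirai and Mori \cite{SM} reached such a balance from ETH for open many-body systems, assuming that the energy fluctuations are subextensive. The variance of these fluctuations was studied in \cite{BK}. A heat balance alone cannot choose between several solutions, and this choice will matter at a phase transition. A velocity-dependent $T_c$ is known for Ising layers sliding past each other \cite{Hucht}, and several baths can change the order of a mean-field transition \cite{AC}.

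Here we find the full large-deviation law of the energy of a moving sample. It proves that the energy concentrates and selects among the solutions of the heat balance. Applied to short-range Ising ferromagnets, it shows that the static critical behavior does not survive. Motion through radiation renormalizes it, while motion through a gas replaces it by a jump. The general results assume ETH. The square-lattice results use no unproved hypothesis beyond the definition of the model. We set $\hbar=k_B=c=1$ and $v=\tanh\eta$.

{\sl 2. Weak contact with a moving reservoir. }
We work in the co-moving frame, with $v$ held fixed by an external force. The sample has $N$ sites and Hamiltonian $H$. The contact is $\epsilon\sum_x A_x\otimes B_x$, where the $A_x$ are translates of a local Hermitian operator. The reservoir is homogeneous and has temperature $T$ in its rest frame. It enters through
\begin{equation}
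\Gamma_{xy}(\omega)=\int d\tau\, e^{-i\omega\tau}\langle B_x(\tau)B_y(0)\rangle ,\qquad \Gamma\equiv\Gamma_{xx},
\end{equation}
with $\tau$ the proper time. As in \cite{Ye}, the contact is infinitesimal: we send $\epsilon\to0$ first and $N\to\infty$ afterwards.

The first limit is described by the golden-rule master equation \cite{Davies}. Its steady states are mixtures $\sum_i\rho_i|i\rangle\langle i|$ of eigenstates of $H$. Let $\Pi_E$ project on the energy $E$. In units of $\epsilon^2$, the rate per site at which $|i\rangle$ gains the energy $\omega$ is
\begin{equation}
W_i(d\omega)=\frac1N\sum_{E}\sum_{x,y}\Gamma_{xy}(E-E_i)\,\langle i|A_x\Pi_EA_y|i\rangle\,\delta_{E-E_i}(d\omega).
\label{W}
\end{equation}
Since $\langle F(H)\rangle$ is stationary for every function $F$,
\begin{equation}
\sum_i\rho_i\int W_i(d\omega)\,[F(E_i+\omega)-F(E_i)]=0 .
\label{stat}
\end{equation}
Let $[e_-,e_+]$ be the limiting range of $E/N$. We use ETH in the following form.

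{\it Condition (E). The jumps $\omega$ are bounded uniformly in $N$. Whenever $E_i/N\to e$, the measures $|\omega|W_i$ converge weakly to a finite measure $|\omega|W_e$ that is continuous in $e\in[e_-,e_+]$. It has weight at $\omega>0$ if and only if $e<e_+$, and at $\omega<0$ if and only if $e>e_-$.}

The last sentence says that the contact can both heat and cool the sample. Appendix A derives the convergence from the usual ETH for independent contacts, and proves all of (E) for the Ising samples of Sec.~5. In both cases
\begin{equation}
W_e(d\omega)=\Gamma(\omega)S_e(d\omega),\qquad S_e(-d\omega)=e^{-\beta(e)\omega}S_e(d\omega).
\label{local}
\end{equation}
Here $S_e$ is the static spectral measure of $A_x$ at energy density $e$, and $\beta(e)=s'(e)$ with $s$ the static entropy density.

{\sl 3. The steady ensemble and its temperature: }
Define
\begin{equation}
k(e,q)=\int W_e(d\omega)\,\frac{e^{q\omega}-1}{q},\qquad Q(e)=k(e,0)=\int W_e(d\omega)\,\omega .
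\end{equation}
Thus $Q$ is the heat input per site. For $e_-<e<e_+$, the function $k$ increases strictly in $q$ from $-\infty$ to $+\infty$. It has a single zero $q=p(e)$, which is continuous in $e$ and opposite in sign to $Q(e)$.

{\it Result 1. Under (E), the energy density in any sequence of steady states obeys the large-deviation principle}
\begin{equation}
{\rm Prob}(E/N\approx e)=e^{-NI(e)+o(N)},\qquad I(e)=\int^e p(e')\,de',\qquad \min I=0 .
\label{LDP}
\end{equation}
{\it Hence it concentrates on the global minima $e_*$ of $I$. These lie in $(e_-,e_+)$ and satisfy $Q(e_*)=0$.}

Eq.~(\ref{LDP}) has the WKB form of Ref.~\cite{KMK}. Here the energy alone is not a Markov process and detailed balance fails. The proof in Appendix B needs neither.

The temperature of the moving sample is $T'=1/\beta(e_*)$. To evaluate it, define the temperature $\theta(\omega)$ of a spectral line by $\Gamma(-\omega)=e^{\omega/\theta(\omega)}\Gamma(\omega)$. Pairing $\omega$ with $-\omega$ in Eq.~(\ref{local}) gives
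\begin{equation}
k(e,q)=\int_{\omega>0}\Gamma(\omega)S_e(d\omega)\,\frac{e^{q\omega}-1}{q}\Big[1-e^{\omega(1/\theta(\omega)-\beta(e)-q)}\Big].
\label{pair}
\end{equation}
The bracket cannot have one strict sign at $q=p(e)$. So $b(e)=\beta(e)+p(e)$ lies between the extreme values of $1/\theta$ on the lines of the sample, and
\begin{equation}
I(e)=\int^e b(e')\,de'-s(e),\qquad 1/T'=b(e_*).
\label{ens}
\end{equation}

At rest $\theta\equiv T$, and we recover the canonical ensemble $I=e/T-s+{\rm const}$. In motion, the inverse temperature $b$ imposed by the reservoir depends on the energy of the sample, because the weights of the lines do.

A paramagnet with gap $\omega$ and independent spin-flip contacts satisfies (E) exactly and has $T'=\theta(\omega)$. Therefore a law for $T'$ valid for all samples exists if and only if $\theta$ is constant.

{\sl 4. The line temperatures of two reservoirs: }

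{\sl (a) Black-body radiation: }
Let $B_x$ be linear in a free massless field. A quantum with direction cosine $z$ along the motion is thermally occupied at $T_z=T/[\gamma(1+vz)]$. Let the probability measure $\mu(dz)$ be the angular pattern of the contact. We take it independent of frequency, as for any pure multipole. With $n(x)=1/(e^x-1)$ and $\omega>0$,
\begin{equation}
\Gamma(\omega)=G(\omega)\bar n(\omega),\quad \Gamma(-\omega)=G(\omega)[1+\bar n(\omega)],\quad
\bar n(\omega)=n\Big(\frac{\omega}{\theta(\omega)}\Big)=\int\mu(dz)\,n\Big(\frac{\omega}{T_z}\Big),
\label{rad}
\end{equation}
where $G$ does not depend on $T$ or $v$.

If $\mu$ is a point mass, $\theta$ is constant. The choice $z=-v$ selects quanta transverse to the motion in the reservoir frame and gives Eq.~(\ref{Ye}). The choice $z=0$ gives $T/\gamma$. This agrees with van Kampen's observation that the answer depends on the momentum exchanged with the heat \cite{vK}.

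{\it Result 2. For $v\neq0$ and any other $\mu$, $\theta(\omega)$ is strictly increasing. Every sample obeying (E) and Eq.~(\ref{local}) has $\int\mu(dz)\,T_z<T'<\max_{{\rm supp}\,\mu}T_z$, and every value in this interval occurs. For an isotropic contact,}
\begin{equation}
\frac{\eta}{\sinh\eta}<\frac{T'}{T}<e^{\eta}.
\label{range}
\end{equation}

To see this, put $f_\omega(t)=n(\omega/t)$. Then $f_\omega''/f_\omega'=-2/t+(\omega/t^2)\coth(\omega/2t)$ increases strictly with $\omega$. So $f_{\omega'}\circ f_\omega^{-1}$ is strictly convex for $\omega'>\omega$, and Jensen's inequality gives $\theta(\omega')>\theta(\omega)$. The limits $\omega\to0$ and $\omega\to\infty$ of Eq.~(\ref{rad}) are the two ends of the interval. Eq.~(\ref{pair}) at $Q=0$ places $T'$ strictly between them, and paramagnets fill the interval.

For symmetric $\mu$ the lower end exceeds the bound $T/\gamma$ of Ref.~\cite{Guo}. Its isotropic value is the low-frequency reading of a point detector \cite{Matsas}, and a rise of $\theta$ with frequency appears in the plots of Ref.~\cite{CG}. For uniform $\mu$ we shall use \cite{Matsas}
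\begin{equation}
\bar n(\omega)=\frac{T}{2\omega\sinh\eta}\ln\frac{1-e^{-\omega e^{\eta}/T}}{1-e^{-\omega e^{-\eta}/T}},\qquad
\theta(\omega)=T+v^2\Big[\frac{\omega}{6}\coth\frac{\omega}{2T}-\frac T2\Big]+O(v^4).
\label{iso}
\end{equation}

{\sl (b) A dilute gas: }
Let $B_x$ be the density fluctuation of a nonrelativistic Maxwell gas of mass $m$ in $d=2$ or $3$ dimensions. Put $\lambda=mv^2/2T$ and $a=\omega/T$. Averaging the final density of states over the incoming energy $Ty$ gives
\begin{equation}
\Gamma(\omega)\propto\int_{\max(0,a)}^\infty dy\,[y(y-a)]^{d/2-1}f(y).
\end{equation}
Here $f(y)=e^{-y}I_0(2\sqrt{\lambda y})$ for $d=2$, and $f(y)=e^{-y}\sinh(2\sqrt{\lambda y})/(2\sqrt{\lambda y})$ for $d=3$.

For $d=2$, $\theta(\omega)$ is strictly {\it decreasing} at every $v\neq0$. Indeed $I_0(2\sqrt{\lambda y})=\prod_l(1+4\lambda y/j_l^2)$, with $j_l$ the positive zeros of $J_0$, so $\ln f$ is strictly concave. With $\bar f(a)=\int_a^\infty f$, the ratio $\bar f(a)/f(a)=\int_0^\infty dy\,f(a+y)/f(a)$ therefore decreases strictly. So $\omega/\theta=-\ln[\bar f(a)/\bar f(0)]$ is strictly convex and vanishes at $\omega=0$, which proves the claim.

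For small $\lambda$, $\ln f=-(1-2\lambda/d)y-c_d\lambda^2y^2+O(\lambda^3y^3)$, with $c_2=1/4$ and $c_3=4/45$. Hence
\begin{equation}
T/\theta(\omega)=1-2\lambda/d+c_d\lambda^2\langle\zeta\rangle_a+O(\lambda^3),
\label{gas}
\end{equation}
where $\zeta>a$ has density proportional to $(\zeta^2-a^2)^{d/2-1}e^{-\zeta/2}$. For $a'>a$ the ratio of the two densities is nondecreasing and not constant in $\zeta$, so $\langle\zeta\rangle_a$ increases strictly. Thus in $d=3$ also, the lower of two given lines is the hotter one at small $v\ne0$.

{\sl 5. The phase transition in the co-moving frame: }
Take the square or the diamond lattice on a torus of even side, with
\begin{equation}
H=-J\sum_{\langle xy\rangle}\sigma_x\sigma_y+V ,
\label{H}
\end{equation}
and let $A_x$ flip $\sigma_x$. The arbitrarily small term $V$ models internal thermalization. It commutes with the Ising term and splits each level along a Haar-random basis, as in Ref.~\cite{vN}.

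All sites may share one reservoir. We only ask that $\Gamma_{xy}$ be continuous in $\omega$ and that, at $\omega=\pm4J,\pm8J$, it be positive for $x=y$ and decay as some power of $|x-y|$. For isotropic radiation and for the gases, this decay comes from the angular average of the plane-wave factor. Appendix A shows that (E) then holds almost surely, and that spatially averaged even spin correlations take their static values at $K=J/T'$. The magnetization $M$ and the correlation length $\xi$ are read from these correlations.

Let $u(K)$ be the static nearest-neighbor correlation, so that $e=-2Ju$. The sum of the four neighbors $\sigma_1,\dots,\sigma_4$ of a site has modulus $4$ or $2$ with probabilities
\begin{equation}
P_4=\frac18\Big\langle1+\sum_{l<l'}\sigma_l\sigma_{l'}+\sigma_1\sigma_2\sigma_3\sigma_4\Big\rangle,\qquad
P_2=\frac12\big\langle1-\sigma_1\sigma_2\sigma_3\sigma_4\big\rangle .
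\label{P}
\end{equation}
Given modulus $2j$, the central spin is aligned with probability $(1+\tanh2jK)/2$, and flipping it then costs $4jJ$. Put $R=P_4/P_2$, $K_j=J/\theta(4jJ)$ and $g_j=\Gamma(4jJ)+\Gamma(-4jJ)$. Averaging over the central spin gives
\begin{align}
u&=P_4\tanh4K+\tfrac12P_2\tanh2K, \label{u}\\
Q&=2JP_2\,h,\qquad h=g_1(\tanh2K-\tanh2K_1)+2R\,g_2(\tanh4K-\tanh4K_2). \label{h}
\end{align}
If $K_1\neq K_2$, all zeros of $h$ lie strictly between them.

The key fact is that $R$ is exactly as singular as the energy. For increments $\Delta K>0$ within a compact range of $K>0$,
\begin{equation}
\Delta K\le C\Delta u,\qquad 0\le\Delta R\le C\Delta u,\qquad \Delta u\le \Delta R+C\Delta K .
\label{key}
\end{equation}
The Griffiths inequalities give $du/dK\ge1-u^2$ in finite volume, hence the first bound. By Eq.~(\ref{P}) they also make $P_4$ increasing and $P_2$ decreasing. So $\Delta R\ge\Delta P_4\ge0$, and Eq.~(\ref{u}) gives the third bound.

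For the upper bound on $\Delta R$ we use Lebowitz's inequality \cite{Leb}. For spin products $\sigma_X,\sigma_Y$, with the subscript $0$ marking the smaller coupling, it reads
$$\langle\sigma_X\rangle-\langle\sigma_X\rangle_0\ge|\langle\sigma_X\sigma_Y\rangle\langle\sigma_Y\rangle_0-\langle\sigma_Y\rangle\langle\sigma_X\sigma_Y\rangle_0| .$$
If $Y$ is a bond, this gives $u_0\,\Delta\langle\sigma_X\sigma_Y\rangle\le\Delta\langle\sigma_X\rangle+\Delta u$. Each term in Eq.~(\ref{P}) is a product of at most four bonds, so its increment is at most $C\Delta u$. Since $P_2$ is bounded away from zero, Eq.~(\ref{key}) follows.

{\sl (a) Radiation renormalizes the transition: }

{\it Result 3. On both lattices, for $v\neq0$ and $\mu$ not a point mass, $e_*(T)$ is unique and there is a single critical reservoir temperature $T_c(v)$. On every compact range of $T>0$, including one that contains $T_c(v)$,}
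\begin{equation}
C^{-1}\le\Delta e_*/\Delta T\le C .
\label{Lip}
\end{equation}

By Result 2, $K_2<K_1$. For $K\ge K_2$ the function $h$ increases strictly in $K$, so it has one zero $K(T)$. By Eq.~(\ref{rad}), $g_j\tanh2jK_j=G(4jJ)$ is independent of $T$, while $\partial_Tg_j>0$. So $\partial_Th>0$, and $K(T)$ decreases continuously from $\infty$ to $0$.

For $T<\tilde T$ with zeros $K>\tilde K$ we have
$$h(K,\tilde T)-h(K,T)=h(K,\tilde T)-h(\tilde K,\tilde T).$$
The left side is comparable to $\Delta T$. The right side is comparable to $\Delta K+\Delta R$, because $\tanh4\tilde K-\tanh4K_2(\tilde T)$ is positive and bounded away from zero. By Eq.~(\ref{key}) it is comparable to $\Delta u$, which proves Eq.~(\ref{Lip}).

The specific heat with respect to $T$ therefore no longer diverges. If the static sample has $|e-e_c|\asymp|T'-T_c|^{1-\alpha}$, then Eq.~(\ref{Lip}) gives
\begin{equation}
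|T'-T_c|\asymp|T-T_c(v)|^{1/(1-\alpha)} .
\end{equation}
So the exponents of $M$ and $\xi$ are divided by $1-\alpha$. This is the renormalization that Fisher found for constrained equilibrium systems \cite{Fisher}. With the accepted static three-dimensional exponents as input \cite{boot}, those of the diamond lattice change from $0.326$ and $0.630$ to $0.367$ and $0.708$. On the square lattice the exact static singularities \cite{MW} give, with $t=|T/T_c(v)-1|$,
\begin{equation}
M\asymp(t/|\ln t|)^{1/8}\ \ \text{below } T_c(v),\qquad \xi\asymp|\ln t|/t .
\end{equation}

{\sl (b) A gas makes the transition first order: }

{\it Result 4. Suppose $(u-u_c)/(K-K_c)\to\infty$ as $K\downarrow K_c$. If $K_1<K_2$, the critical energy $e_c$ is not a minimum of $I$. Along any continuous path of reservoirs with $K_1<K_2$ that leads from $K_1>K_c$ to $K_2<K_c$, the steady energy avoids a neighborhood of $e_c$. At some point of the path, $I$ has global minima on both sides of $e_c$.}

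The supposition is Onsager's result on the square lattice. On the diamond lattice it follows from the accepted $\alpha>0$, which we do not prove.

If $h(K_c)\ne0$, then $I'(e_c)\neq0$. If $h(K_c)=0$, then $K_c<K_2$, and just above $K_c$
$$h(K)=-2g_2(\tanh4K_2-\tanh4K_c)(R-R_c)+O(K-K_c).$$
By Eq.~(\ref{key}), $(R-R_c)/(K-K_c)\to\infty$, so $h<0$ there. Then $I'>0$ just below $e_c$, and $e_c$ is not a minimum.

In Eq.~(\ref{ens}), $b$ is bounded and varies continuously along the path, so $I$ varies continuously in the uniform norm. The global minima along the path thus form a compact set that misses $e_c$. The parameters with a minimum below $e_c$ and those with a minimum above it form two nonempty closed sets that cover the path. They must intersect, which completes the proof.

By Sec.~4(b), Result 4 applies to a temperature sweep in the three-dimensional gas at all small $v\neq0$. In the planar gas it applies whenever $0<mv^2/2<4J$, since then $K_1\to\infty$ as $T\to0$ and $K_2\to0$ as $T\to\infty$. Both the energy and the magnetization jump. The energies near $e_c$ exist in the micro-canonical ensemble but are reached at no reservoir temperature, so the two ensembles are inequivalent.

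The two outcomes have one origin. As the sample warms, spectral weight moves from the line $8J$ to the line $4J$. In radiation that line is the colder one and the feedback is negative. In a gas it is the hotter one and the feedback is positive. At the critical point the static restoring force, the inverse specific heat, vanishes. Any feedback therefore dominates there.

{\sl (c) Exact results on the square lattice: }
Appendix C shows that at $K_c=\frac12\ln(1+\sqrt2)$
\begin{equation}
R_c=\frac{3(\pi-1)}{2(\pi-2)^2},\qquad \kappa\equiv\frac{d\ln R}{du}\Big|_{K_c}=\frac{\sqrt2\,\pi^2}{(\pi-1)(\pi-2)^2}.
\label{Rc}
\end{equation}
For a point contact with a scalar field, $\mu$ is uniform and $G\propto\omega$. The condition $h(K_c)=0$ becomes
\begin{equation}
(\pi-2)^2\Big[\bar n(4J)-\frac{\sqrt2-1}{2}\Big]+8(\pi-1)\Big[\bar n(8J)-\frac{3\sqrt2-4}{8}\Big]=0 .
\label{line}
\end{equation}
Together with Eq.~(\ref{iso}), this is the critical line $T_c(v)$ at all velocities.

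At small $v$ near $T_c$, linearizing Eq.~(\ref{h}) gives $K\simeq(1-w)K_1+wK_2$, where $w/(1-w)=8R_cg_2/9g_1$. For the scalar field $g_2/g_1\to3/2$, so $w=2(\pi-1)/(\pi^2-2\pi+2)$. Eq.~(\ref{iso}) gives $\theta(4jJ)\simeq T(1-v^2/2)+\sqrt2(j+1)Jv^2/3$. Hence
\begin{equation}
\frac{T_c(v)}{T_c}=1-\Big[\frac{\sqrt2K_c}{3}(2+w)-\frac12\Big]v^2+O(v^4)\simeq1-0.0748\,v^2 .
\label{small}
\end{equation}
For $v\to1$, put $T=T_0\gamma/\ln\gamma$. Then $\bar n(\omega)\to T_0/\omega$, and Eq.~(\ref{line}) gives $T_0\simeq0.32J$. So $T_c(v)$ diverges, whereas Eq.~(\ref{Ye}) would make it vanish.

Differentiating $h=0$ at $K_c$, where $dK/du=0$, gives the specific heat at the transition:
\begin{equation}
\frac{de_*}{dT}=\frac{J\,\partial_Th}{\kappa R_cg_2(\tanh4K_c-\tanh4K_2)}
\simeq\frac{2K_c^2}{\kappa w(1-w)(K_1-K_2)}\simeq\frac{3(\pi^2-2\pi+2)^2}{2\pi^2v^2}.
\end{equation}
The last two forms hold for $v\to0$, where the value is about $4.74/v^2$.

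In a gas, let the coexisting phases differ by $\Delta K$. As $v\to0$, Appendix C gives $\Delta u\simeq(4/\pi)\Delta K\ln(1/\Delta K)$ and $\Delta\ln R\simeq\kappa\Delta u$. Subtracting their two equations $h=0$ gives $\Delta K\simeq w(1-w)(K_2-K_1)\Delta\ln R$. The latent heat therefore obeys
\begin{equation}
\ln\frac{J}{\Delta e}\simeq\frac{\pi}{4\kappa w(1-w)(K_2-K_1)} .
\label{latent}
\end{equation}
For the planar gas, $K_2-K_1\simeq K_c^2\lambda^2$ by Eq.~(\ref{gas}), and $g_2/g_1\to(1+e^{-8K_c})/(1+e^{-4K_c})$. The right side is then about $3.59/\lambda^2$.

{\sl 6. Prospects for detection: }
For radiation the small parameter is $(v/c)^2$. At $60$ m/s, Eq.~(\ref{small}) is a relative shift of $3\times10^{-15}$. For a gas the parameter is $\lambda$, which is about $0.4$ for helium atoms at $2$ K and the same speed. The leading term $T'-T\simeq mv^2/d$ of Eq.~(\ref{gas}) is ordinary frictional heating. The character of the transition is set instead by the sign of $\theta(8J)-\theta(4J)$, which two paramagnetic thermometers could measure. The jump in Eq.~(\ref{latent}) is extremely small unless $\lambda$ is of order one.

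Our order of limits describes a sample across which heat spreads faster than it is exchanged with the reservoir. For $N\to\infty$ at fixed $\epsilon$, a continuous transition is expected to return to the static Ising class at the longest distances \cite{GJH}. We have not treated that crossover.

{\sl 7. Discussions. }
In place of Eq.~(\ref{Ye}) we have found
\begin{align}
1/T'&=b(e_*),\qquad e_*\ \text{a global minimum of}\ \int^e b-s(e), \nonumber\\
\theta(8J)&>\theta(4J)\ \ \text{(radiation)}:\quad \text{continuous transition, bounded specific heat}, \nonumber\\
\theta(8J)&<\theta(4J)\ \ \text{(gas)}:\quad \text{first-order transition}.
\end{align}
The first line holds for every sample obeying (E) and Eq.~(\ref{local}), and contains Eq.~(\ref{Ye}) as the case $\theta\equiv\gamma T$. The other two hold for the Ising samples under the conditions of Results 3 and 4. They parallel the constrained \cite{Fisher} and the compressible \cite{LP} magnet in equilibrium, with the motion supplying the feedback. We expect the same alternative at other critical points with a divergent specific heat, although our proofs use coordination number four.

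\medskip
{\bf Appendices }

{\bf A. Verification of condition (E): }

{\sl Samples obeying ETH.} Let $H$ be translation invariant and of finite range. Let $\Gamma_{xy}=\delta_{xy}\Gamma$, with $\Gamma$ continuous and of compact support. ETH \cite{vN} states that if $E_i/N\to e$, spatial averages of local operators in $|i\rangle$ tend to their thermal values, which are continuous in $e$.

We have $W_i=\Gamma S_i$, where the positive measure $S_i$ has Fourier transform $N^{-1}\sum_x\langle i|A_x(\tau)A_x|i\rangle$. By the Lieb--Robinson bound \cite{LR}, $A_x(\tau)$ is approximated in norm by local operators, uniformly in $N$. So the transform converges to the thermal one, and L\'evy's continuity theorem gives $S_i\to S_e$. The same argument gives continuity in $e$. The second part of Eq.~(\ref{local}) is the KMS condition.

{\sl The Ising samples.} We use Raoufi's theorem \cite{Raoufi}: on a transitive amenable graph the ferromagnetic free energy is differentiable in $K$, and every invariant Gibbs state is a mixture of the plus and minus states. Negative $K$ reduces to positive $K$ by flipping one sublattice. Let $D_E$ be the degeneracy of the Ising level $E$.

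{\it Step 1: if $E/N\to e\in(e_-,e_+)$, then $\ln D_E\ge Ns(e)-o(N)$.} The canonical energy concentrates, so at least $e^{N[s(e)-O(\delta)]}$ configurations have energy within $\delta N$ of $E$. We move each of them into the level $E$.

First set a small fixed box to $+$, except for two non-adjacent $-$ spins in its interior. If the energy is too high, choose a slab of relative width $O(\delta)$, away from the box, whose energy density is at least $e-O(\delta)$. Turn it into the all-plus pattern one spin at a time. If the energy is too low, use a slab of density at most $e+O(\delta)$ and the N\'eel pattern. A large enough constant in the width ensures that the energy passes $E$.

All energies differ by multiples of $4J$ and each step is at most $8J$. So we can stop at $E$ or $E+4J$. In the second case we make the two $-$ spins adjacent, which removes $4J$. Only $O(\delta N)$ spins were changed, so the map is at most $e^{O(N\delta\ln(1/\delta))}$ to one. Now let $\delta\to0$.

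{\it Step 2: level averages.} Any limit of the uniform measures on these levels is invariant, with energy density $e$ and entropy density at least $s(e)$. By the variational principle \cite{Georgii} it is a Gibbs state at $K=J\beta(e)$. By Raoufi's theorem and flip symmetry, it is the equal mixture of the plus and minus states.

{\it Step 3: single eigenstates.} Let $O$ be traceless and Hermitian in dimension $D$, with Hilbert--Schmidt norm $\|O\|_2$, and let $\psi$ be Haar-random. The $2l$-th moment of $\langle\psi|O|\psi\rangle$ is a sum of $(2l)!$ products of traces of powers of $O$, divided by $D(D+1)\cdots(D+2l-1)$. It is at most $(2l)!\,(\|O\|_2/D)^{2l}$. Summing the series for $\cosh$ gives
\begin{equation}
{\rm Prob}\big(|\langle\psi|O|\psi\rangle|>\delta\big)\le3\exp(-\delta D/2\|O\|_2).
\label{Haar}
\end{equation}

The terms $x=y$ in Eq.~(\ref{W}) are spatial averages of even local functions of the spins. After the level average is subtracted, such an operator has $\|O\|_2\le C\sqrt{D_E}$. Away from $e_\pm$, $D_E$ is exponentially large by Step 1. So Eq.~(\ref{Haar}) is summable over these eigenstates and over $N$. Within $\delta$ of $e_\pm$, every configuration already gives the ferromagnetic or N\'eel value up to $O(\delta)$.

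At each of $\omega=\pm4J,\pm8J$, the terms $x\ne y$ form an operator that flips two spins. It is traceless, and
$$\|O\|_2^2\le2D_EN^{-2}\sum_{x\neq y}|\Gamma_{xy}(\omega)|^2\le CD_EN^{-2\chi}$$
for some $\chi>0$. There are $O(N)$ levels, so the failure probability $\sum_E3D_E\exp(-\delta\sqrt{D_E}N^{\chi}/C')$ is again summable over $N$. The Borel--Cantelli lemma gives almost sure convergence, uniformly over eigenstates.

Finally, $V$ shifts each frequency by at most $2\|V\|$. By continuity of $\Gamma_{xy}$ we may take $\|V\|$ so small, for each $N$, that the limit of $|\omega|W_i$ is unchanged. This gives Eq.~(\ref{local}), with $S_e$ the static distribution of the energy of one flip. That distribution is continuous in $e$ and has the sign property required in (E).

{\bf B. Proof of Result 1: }
The variable $E/N$ stays in a compact interval. So every subsequence has a further subsequence that obeys a large-deviation principle \cite{DZ}. Its rate function $\tilde I$ is lower semicontinuous, has minimum $0$, and is infinite outside $[e_-,e_+]$. It suffices to show that $\tilde I=I$. We touch $\tilde I$ by test functions, as in the theory of viscosity solutions.

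{\it Step 1: if $\phi\in C^1$ and $\tilde I-\phi$ has a finite local minimum at $e_0$, then $k(e_0,\phi'(e_0))=0$.} Subtracting a large multiple of $(e-e_0)^2$ from $\phi$ makes the minimum strict and global, without changing $\phi'(e_0)$. Write $e_i=E_i/N$. By Varadhan's lemma \cite{DZ}, the normalized weights $\tilde\rho_i\propto\rho_ie^{N\phi(e_i)}$ concentrate at $e_0$.

In Eq.~(\ref{stat}) choose $F'(E)=e^{N\phi(E/N)}$. Uniformly for bounded $\omega$,
$$F(E_i+\omega)-F(E_i)=\omega\,e^{N\phi(e_i)}\Big[\int_0^1e^{r\omega\phi'(e_i)}dr+o(1)\Big].$$
By (E) and compactness, $\int|\omega|W_i$ is uniformly bounded. Divide Eq.~(\ref{stat}) by $\sum_i\rho_ie^{N\phi(e_i)}$ and let $N\to\infty$. The result is $k(e_0,\phi'(e_0))=0$. For interior $e_0$ this means $\phi'(e_0)=p(e_0)$.

{\it Step 2: the interior.} Let $\Phi$ be a primitive of $p$ and put $Z=\tilde I-\Phi$. Suppose $Z(e_0)<\infty$, and let $U=[e_0-3r,e_0+3r]$ be interior. Choose $L$ with $3Lr^2>Z(e_0)-\min_UZ$.

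For $|e_1-e_0|\le r$, the function $Z(e)+L(e-e_1)^2$ is smaller at $e_0$ than at the ends of $U$. Its minimum over $U$ is therefore attained inside $U$. By Step 1 with $\phi=\Phi-L(e-e_1)^2$, it is attained at $e_1$. Hence $Z(e_1)\le Z(e_2)+L(e_1-e_2)^2$ for all $e_1,e_2$ within $r$ of $e_0$. So $Z$ is finite and constant there.

Thus the set where $Z$ is finite is open, and $Z$ is constant on each component. By lower semicontinuity, a component cannot end at an interior point. On $(e_-,e_+)$ we therefore have either $\tilde I=\Phi+{\rm const}$ or $\tilde I\equiv\infty$.

{\it Step 3: the edges.} By (E), $Q(e_-)>0>Q(e_+)$. So $p<0$ near $e_-$ and $p>0$ near $e_+$, and $\tilde I$ has a limit from the inside at each edge. By lower semicontinuity, $\tilde I(e_\pm)$ is at most this limit. If it were smaller, $e_\pm$ would be a finite local minimum. Step 1 with $\phi=0$ would then give $Q(e_\pm)=0$, which is false.

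So $\tilde I$ equals its limits at the edges. Since $\min\tilde I=0$, the alternative $\tilde I\equiv\infty$ is excluded and the constant is fixed. The signs of $p$ near $e_\pm$ put all minima in the interior, where $p=0$ and hence $Q=0$.

{\bf C. Short-distance correlations of the square lattice: }
We use the Toeplitz formulas of Refs.~\cite{MW,Steph}. Let $a_l$ be the Fourier coefficients of $\psi/|\psi|$, where $\psi=(1-r_1e^{i\vartheta})(1-r_2e^{-i\vartheta})$. With $r_1=e^{-2K}\tanh K$ and $r_2=e^{-2K}\coth K$,
$$u=a_0,\qquad C_{02}\equiv\langle\sigma_{00}\sigma_{02}\rangle=a_0^2-a_1a_{-1}.$$
With $r_1=0$ and $r_2=\sinh^{-2}2K$, $a_0$ is the diagonal correlation $C_{11}$.

At $K_c$, $r_2=1$ in both cases and the integrals are elementary. Along the row, $a_0=1/\sqrt2$, $a_1+a_{-1}=\sqrt2(1-4/\pi)$ and $|a_1-a_{-1}|=2-4/\pi$. So $C_{02}=1-4/\pi^2$. Along the diagonal, $C_{11}=2/\pi$.

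Write $r_2=e^{-\varepsilon}$. Near $\varepsilon=\vartheta=0$,
$$\partial_\varepsilon\frac{\psi}{|\psi|}=\frac{\vartheta^2-i\varepsilon\vartheta}{(\varepsilon^2+\vartheta^2)^{3/2}}+O(1).$$
So $\partial_\varepsilon a_l=\ell/\pi+O(1)$ for each $l$, where $\ell=\ln(1/|K-K_c|)$. The derivatives in $r_1$ are bounded. At $K_c$, $d\varepsilon/dK$ equals $4$ for the row and $4\sqrt2$ for the diagonal. Up to bounded terms,
$$\frac{du}{dK}=\frac{4\ell}{\pi},\qquad \frac{dC_{11}}{dK}=\sqrt2\,\frac{4\ell}{\pi},\qquad \frac{dC_{02}}{dK}=(2a_0-a_1-a_{-1})\frac{4\ell}{\pi}=\frac{4\sqrt2}{\pi}\,\frac{4\ell}{\pi}.$$

The mean square of the neighbor sum gives $4P_4+P_2=1+2C_{11}+C_{02}$. We solve this together with Eq.~(\ref{u}), using $\tanh2K_c=1/\sqrt2$ and $\tanh4K_c=2\sqrt2/3$. At $K_c$,
$$P_4=\frac{3(\pi-1)}{\pi^2},\qquad P_2=\frac{2(\pi-2)^2}{\pi^2},\qquad \frac{dP_4}{du}=\frac{3\sqrt2}{\pi},\qquad \frac{dP_2}{du}=-\frac{2\sqrt2(4-\pi)}{\pi}.$$
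These values give Eq.~(\ref{Rc}).

\end{document}
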